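\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pen}{\mathcal{L}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\Pt}{P_\theta}
\newcommand{\pt}{p_\theta}
\newcommand{\iid}{\overset{iid}{\sim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Stochastic complexity governs the risk of\\ maximum likelihood estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resolvability bound controls the risk of a penalized likelihood estimator through a Kraft sum over a countable model. We prove that the Kraft sum can be replaced by the Shtarkov integral, for every iid model and with no assumption of smoothness, boundedness or entropy. Hence every penalty that defines a valid codelength also gives a valid Hellinger risk bound, once it is multiplied by any constant greater than one. The underlying inequality is sharp, and it has converses. For models with an integrable envelope, likelihood comparisons are consistent under every source if and only if the stochastic complexity is $o(n)$. For models with densities bounded above and below, local stochastic complexity determines their rate of convergence. We conclude with explicit adaptive bounds for normalized maximum likelihood model selection and for unrestricted Gaussian mixtures.
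\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} minimum description length (MDL) principle \cite{rissanen1978} rests on the claim that a procedure which compresses data well will also estimate well. For two-part codes, this claim is a theorem. Suppose $X^n \iid P$, and let $\hth$ maximize $\log \pt(X^n) - \pen(\theta)$ over a countable set $\Theta$. If $\sum_\theta e^{-\pen(\theta)/2} \le 1$, then the Bhattacharyya risk of $\hth$ is at most the \emph{index of resolvability}
\[
\res^{(n)}_{\Theta,\pen}(P) := \inf_{\theta\in\Theta} \Big\{ D(P\|\Pt) + \frac{\pen(\theta)}{n} \Big\}.
\]
This result goes back to Barron and Cover \cite{barron1991}; see \cite{li1999,zhang2006,barron2008} for the form just stated. It holds at every sample size, it allows misspecification, and it extends at once to unions of models.

Modern MDL is built on a different code. For a model of any cardinality, define the \emph{Shtarkov integral}
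\[
S_n(\Theta,\pen) := \int \sup_{\theta\in\Theta} e^{-\pen(\theta)} \pt(x^n)\, d\mu^n(x^n), \qquad S_n(\Theta) := S_n(\Theta,0).
\]
The number $\log S_n(\Theta)$ is the minimax pointwise regret of the model and is attained by the normalized maximum likelihood (NML) code \cite{shtarkov1987,rissanen1996}. We call it the \emph{stochastic complexity} of the model; the term \emph{parametric complexity} is also used. The condition $S_n(\Theta,\pen)\le 1$ says exactly that the minimized criterion $\min_\theta \{\log 1/\pt(x^n) + \pen(\theta)\}$ is a codelength for the data. Such a penalty is called \emph{codelength-valid} \cite{chatterjee2014}, and these penalties define MDL estimation in its current generality \cite{grunwaldroos}. For countable models $S_n(\Theta,\pen)\le \sum_\theta e^{-\pen(\theta)}$, but the integral is often small when the sum is infinite.

The natural question is whether codelength validity alone implies a risk bound. Barron, Huang, Li and Luo \cite{barron2008} treated continuous models by introducing a second condition, \emph{risk validity}. It calls for a countable cover that approximates the likelihood and the loss together, and it has been verified one family at a time \cite{barron2008,chatterjee2014,kawakita2016}. Brinda and Klusowski \cite{brinda2017} removed the requirement that the penalty be large, and obtained bounds of order $1/n$ by adding a \emph{pseudo-penalty} to the analysis. Their inequality still involves a sum over a countable model, and they name flexible classes such as Gaussian mixtures as a goal.

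The closest earlier work is that of Gr\"unwald and Mehta \cite{grunwaldmehta}. They bound risk by the Shtarkov integral of an auxiliary family, with densities proportional to $p^{1-\eta}\pt^{\eta}$ in the well-specified case. That family depends on the unknown $P$. It equals the model when $\eta=1$, but their measure of risk is then zero. Takeuchi and Barron \cite[App.~E]{takeuchi2024} use finiteness of the model's own Shtarkov integral as a domination condition in a consistency proof for parametric families. We know of no earlier risk bound in terms of that integral for general models.

We answer the question affirmatively. Let $A(P,Q) := \int\sqrt{pq}\,d\mu$ be the Hellinger affinity, let $h^2 := 2(1-A)$ be squared Hellinger distance, and define the \emph{midpoint divergence}
\[
D_M(P,Q) := 2\log\frac{2}{1+A(P,Q)}.
\]
It is twice the Bhattacharyya divergence from either distribution to their Hellinger midpoint. Since $D_M=-2\log(1-h^2/4)$, we have $h^2/2 \le D_M \le h^2\log 2$. For every iid model and every $\lambda\in(1,2]$, we prove that
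\begin{equation}\label{eq:intro}
S_n(\Theta,\pen/\lambda)\le 1 \quad\text{implies}\quad \E D_M(P,P_{\hth}) \le \frac{\res^{(n)}_{\Theta,\pen}(P)}{\lambda-1}.
\end{equation}
In particular, the unpenalized maximum likelihood estimator (MLE) always satisfies
\begin{equation}\label{eq:mle}
\E h^2(P,P_{\hth}) \le 2\inf_{\theta\in\Theta} D(P\|\Pt) + \frac{4\log S_n(\Theta)}{n}.
\end{equation}
Pseudo-penalties localize these bounds and remove the $\log n$ factor in regular parametric problems.

We also show that stochastic complexity is the right quantity. Consistency of the MLE is classically derived from compactness or uniform laws of large numbers \cite{wald1949,perlman1972,vapnik1998}. Rates are derived from entropy with bracketing \cite{vandegeer1993,birge1993,wong1995,kaji2026}, a sufficient condition whose role is still questioned \cite{bilodeau2023}. The object bounded in those rate theorems is the set of distributions that fit the sample at least as well as the truth. For models with an integrable envelope, we prove that this set shrinks to $P$, for every $P$, if and only if $\log S_n(\Theta)=o(n)$. For models with densities bounded above and below, we determine its radius up to constant factors in the radius and the sample size.

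Our results have limits. The model must treat the observations as independent, although the data need not be independent. The loss $D_M$ is bounded and is locally half the Bhattacharyya divergence. Section~\ref{sec:sharp} shows that neither feature of the main inequality can be removed.

The proof rests on one observation. If the weighted envelope of a family of densities has small mass, then every heavily weighted member is close to the normalized envelope. The triangle inequality on the Hellinger sphere turns this into an inequality for a single data point, valid for all weights. We then apply it to one coordinate at a time, as in the proof of the contraction principle for Rademacher processes \cite{ledoux1991}. A contraction inequality for Shtarkov integrals of Gaussian location models appears in \cite{mourtada2023}.

Section~\ref{sec:main} proves the main inequality and explores choices of pseudo-penalty. Section~\ref{sec:converse} gives the necessary and sufficient conditions, and Section~\ref{sec:adaptive} treats adaptive modeling. The longer proofs are in the Appendix.

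Throughout, $\X$ and $\Theta$ are standard Borel spaces, and lower-case letters denote densities with respect to a $\sigma$-finite measure $\mu$. The map $(\theta,x)\mapsto\pt(x)$ and all penalties are real-valued and Borel. Suprema over $\theta$ are then universally measurable \cite[Ch.~7]{bertsekas1978}, and we integrate them against completed measures. Whenever we speak of the penalized MLE, we assume that a measurable maximizer exists.\footnote{A maximizer to within $\eta$ merely adds $\eta$ to the right side of \eqref{eq:risk}.}

\section{Models with arbitrary cardinality}\label{sec:main}

We begin with a product model $\pt(x^n)=\prod_{t=1}^n p_{\theta,t}(x_t)$ and data $X^n$ having an arbitrary joint density $p$. Let $P_t$ be the conditional distribution of $X_t$ given $X^{t-1}$, with density $p_t$, and put
\[
\Delta_n(\theta) := \sum_{t=1}^n D_M(P_t,P_{\theta,t}).
\]
For iid data and an iid model, $\Delta_n(\theta)=nD_M(P,\Pt)$.

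\begin{theorem}\label{thm:main}
For every $\alpha\in[\frac12,1)$ and every $\pen:\Theta\to\R$,
\[
\E \sup_{\theta\in\Theta} \left(\frac{\pt(X^n)}{p(X^n)}\right)^{\alpha} e^{(1-\alpha)\Delta_n(\theta)-\pen(\theta)} \le S_n(\Theta,\pen).
\]
\end{theorem}

\begin{proof}
We first treat one observation. We claim that for any densities $p$ and $\pt$ on $\X$, and any weights $w_\theta\in[0,\infty)$,
\begin{equation}\label{eq:onestep}
\int \sup_\theta w_\theta\, \pt^{\alpha}\, p^{1-\alpha} e^{(1-\alpha)D_M(P,\Pt)}\, d\mu \le \int \sup_\theta w_\theta\, \pt\, d\mu .
\end{equation}
There is nothing to prove if the right side is infinite. If it is zero, then all the weights vanish. Otherwise we may rescale the weights so that $u:=\sup_\theta w_\theta\pt$ is the density of a probability distribution $U$. If $A(P,U)=0$, then the left side is zero, so assume $A(P,U)>0$.

Because $u\ge w_\theta\pt$, we have $A(U,\Pt)\ge\sqrt{w_\theta}$. By the Cauchy--Schwarz inequality,
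\[
A(P,U)+A(U,\Pt)=\int \sqrt u\,(\sqrt p+\sqrt{\pt})\,d\mu \le \sqrt{2+2A(P,\Pt)}.
\]
The arithmetic-geometric mean inequality now gives
\[
A(P,U)\sqrt{w_\theta} \le A(P,U)A(U,\Pt)\le \frac{1+A(P,\Pt)}{2}=e^{-D_M(P,\Pt)/2}.
\]
Thus $w_\theta e^{D_M(P,\Pt)}\le A(P,U)^{-2}$ for every $\theta$, and
\[
w_\theta\, \pt^{\alpha} p^{1-\alpha} e^{(1-\alpha)D_M(P,\Pt)}
=(w_\theta\pt)^\alpha p^{1-\alpha}\big(w_\theta e^{D_M(P,\Pt)}\big)^{1-\alpha}
\le \frac{u^\alpha p^{1-\alpha}}{A(P,U)^{2(1-\alpha)}}.
\]
The last expression does not involve $\theta$. Its integral is at most one, since H\"older's inequality gives
\[
\int u^\alpha p^{1-\alpha}d\mu=\int (\sqrt{up})^{2(1-\alpha)}u^{2\alpha-1}d\mu\le A(P,U)^{2(1-\alpha)}.
\]
This proves \eqref{eq:onestep}.

For $n$ observations, define
\[
g_{\theta,i}(x^i):=p_{\theta,i}(x_i)^\alpha\, p_i(x_i\mid x^{i-1})^{1-\alpha}e^{(1-\alpha)D_M(P_i,P_{\theta,i})},
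\]
and for $0\le t\le n$ let
\[
I_t:=\int \sup_\theta e^{-\pen(\theta)}\prod_{i\le t}g_{\theta,i}(x^i)\prod_{i>t}p_{\theta,i}(x_i)\, d\mu^n(x^n).
\]
Then $I_0=S_n(\Theta,\pen)$, and $I_n$ is the expectation in the theorem. To compare $I_t$ with $I_{t-1}$, fix every coordinate except $x_t$. The weights
\[
w_\theta:=e^{-\pen(\theta)}\prod_{i<t}g_{\theta,i}(x^i)\prod_{i>t}p_{\theta,i}(x_i)
\]
do not depend on $x_t$, and neither does $P_t$. Apply \eqref{eq:onestep} in the variable $x_t$ and integrate over the other coordinates. This gives $I_t\le I_{t-1}$, so $I_n\le I_0$.
\end{proof}

To state the risk bound we use the pseudo-penalty device of \cite{brinda2017}. A pseudo-penalty $L$ enters only the analysis and may depend on the distribution of the data.

\begin{theorem}\label{thm:risk}
Let $\hth$ be the penalized MLE with penalty $\pen$, and let $\lambda\in(1,2]$. Let $L:\Theta\to\R$ be such that $L(\hth)$ is integrable, and put $S:=S_n(\Theta,(\pen+L)/\lambda)$. Then
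\begin{equation}\label{eq:risk}
(\lambda-1)\E\Delta_n(\hth)\le \inf_{\theta\in\Theta}\Big\{\E\log\frac{p(X^n)}{\pt(X^n)}+\pen(\theta)\Big\}+\lambda\log S+\E L(\hth).
\end{equation}
Moreover, for any estimator $\hth$ whatsoever, the random variable
\[
W:=(\lambda-1)\Delta_n(\hth)-\Big[\log\frac{p(X^n)}{p_{\hth}(X^n)}+\pen(\hth)+L(\hth)\Big]
\]
satisfies $\E W\le\lambda\log S$ and $\Pr\{W\ge t\}\le Se^{-t/\lambda}$ for all $t$.
\end{theorem}

\begin{proof}
Assume $S<\infty$. Theorem~\ref{thm:main}, with $\alpha=1/\lambda$ and penalty $(\pen+L)/\lambda$, gives $\E e^{W/\lambda}\le S$. The two statements about $W$ follow from Jensen's and Markov's inequalities. For the penalized MLE and any fixed $\theta$,
\[
(\lambda-1)\Delta_n(\hth)\le W+\log\frac{p(X^n)}{\pt(X^n)}+\pen(\theta)+L(\hth).
\]
Take expectations and then the infimum over $\theta$.
\end{proof}

Except in Section~\ref{sec:sharp}, the data and the model are iid from now on. The infimum in \eqref{eq:risk} is then $n\res^{(n)}_{\Theta,\pen}(P)$.

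\subsection{Zero as pseudo-penalty}

The choice $L=0$ extends the resolvability bound to all models.

\begin{corollary}\label{cor:zero}
For every $\lambda\in(1,2]$, the penalized MLE satisfies
\[
(\lambda-1)\E D_M(P,P_{\hth})\le\res^{(n)}_{\Theta,\pen}(P)+\frac{\lambda\log S_n(\Theta,\pen/\lambda)}{n}.
\]
\end{corollary}

This contains \eqref{eq:intro}, and \eqref{eq:mle} is the case $\pen=0$, $\lambda=2$. One need not compute the integral to use it. Suppose some joint density $q$ satisfies $\log(\pt(x^n)/q(x^n))\le\pen(\theta)$ for all $\theta$ and $x^n$. Then $S_n(\Theta,\pen)\le1$. So any individual-sequence regret bound, achieved by any code or sequential predictor, is also a risk bound for the penalized MLE with penalty $2\pen$.

Applying Theorem~\ref{thm:main} with $\alpha=1/2$ to a subset of the model, and then Markov's inequality, gives a likelihood ratio inequality.

\begin{corollary}\label{cor:lr}
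If $T\subseteq\Theta$ is Borel and $h(P,\Pt)\ge\epsilon$ for all $\theta\in T$, then
\[
P^n\{\pt(X^n)\ge p(X^n)\text{ for some }\theta\in T\}\le S_n(T)\,e^{-n\epsilon^2/4}.
\]
\end{corollary}

Conditional models with random design are included, by building the design distribution into $\mu$. Then $S_n$ is the expectation of the fixed-design Shtarkov integral, which involves the model only at the $n$ sampled design points. For example, take a class of deterministic classifiers and noiseless labels. Here $S_n$ is the expected number of labelings of the design, and $1-A$ is the error probability. By Theorem~\ref{thm:main}, the probability that some classifier with error at least $\epsilon$ fits the sample is at most $S_n(1-\epsilon/2)^n$. This is a bound of Vapnik--Chervonenkis type \cite{vapnik1998}, obtained without a ghost sample.

\subsection{Midpoint divergence as pseudo-penalty}

Following \cite{zhang2006,brinda2017}, we can take the pseudo-penalty proportional to the loss and move its expectation to the left side. We use $\lambda=2$ and $L(\theta)=nD_M(P,\Pt)/2$.

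\begin{corollary}\label{cor:local}
With $G(\theta):=\pen(\theta)/2+nD_M(P,\Pt)/4$, the penalized MLE satisfies
\[
\E D_M(P,P_{\hth})\le 2\res^{(n)}_{\Theta,\pen}(P)+\frac{4\log S_n(\Theta,G)}{n}.
\]
\end{corollary}

The integral now discounts the part of the model that is far from $P$. As an illustration, Lemma~\ref{lem:smooth} with $\tau^2=2/(nc)$ gives a bound of order $d/n$ for the exact continuous optimizer.

\begin{corollary}\label{cor:smooth}
Let $\{\pt:\theta\in\R^d\}$ be positive densities, twice continuously differentiable in $\theta$, with $-\nabla^2_\theta\log\pt(x)\preceq\beta I$ everywhere. Let $\hth$ be the penalized MLE over $\Theta\subseteq\R^d$ with any penalty $\pen\ge0$. If $D_M(P,\Pt)\ge c\|\theta-\theta^*\|^2$ on $\Theta$ for some $c>0$ and $\theta^*$, then
\[
\E D_M(P,P_{\hth})\le 2\res^{(n)}_{\Theta,\pen}(P)+\frac{2d\log(1+2\beta/c)}{n}.
\]
\end{corollary}

The last hypothesis forces $\Theta$ to be bounded. Unbounded parameters are handled by a penalty in Section~\ref{sec:adaptive}.

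\subsection{Sharpness}\label{sec:sharp}

The loss in Theorem~\ref{thm:main} cannot be enlarged when $\alpha=1/2$, for any sample size or any value of the affinity. Fix $n$ and $a\in(0,1)$, and put $y^2=(1-a)/(1+a)$. On $\{0,1,\dots,N\}$, let $p(0)=a^2$ and $p(j)=(1-a^2)/N$ for $j\ge1$. Let $\theta$ range over the $n$-element subsets of $\{1,\dots,N\}$, with $\pt(j)=y^2/N$ for $j\in\theta$ and the remaining mass at $0$. The nonzero values of any sample lie in some $\theta$. Hence, as $N\to\infty$,
\[
A(P,\Pt)\to a,\qquad S_n(\Theta)\to(1+y^2)^n=\Big(\frac{2}{1+a}\Big)^n,\qquad \E\sup_\theta\sqrt{\frac{\pt(X^n)}{p(X^n)}}\to\big(a+y\sqrt{1-a^2}\big)^n=1.
\]
The two sides of Theorem~\ref{thm:main} therefore have the same limit. In particular, the theorem is false with Bhattacharyya divergence in place of $D_M$.

Codelength validity is necessary as well as sufficient, up to the factor $\lambda$. By Theorem~\ref{thm:risk}, if $\pen/\lambda$ is codelength-valid, then $(\lambda-1)\E\Delta_n(\hth)$ is at most the expected redundancy $\E[\log(p/p_{\hth})(X^n)+\pen(\hth)]$ for every joint density $p$. Suppose instead that $\pen$ is not codelength-valid. Put $F=e^{-\pen(\hth)}p_{\hth}$ for the penalized MLE, choose a set $E$ with $1<\int_EF<\infty$, and let $p$ be proportional to $F1_E$. The redundancy is then the negative constant $-\log\int_EF$, which bounds no risk. The factor $\lambda>1$ cannot simply be dropped, even for countable models \cite{zhang2006}.

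Finally, the model must be a product. Let the data be fair coin flips, and let $\theta\in\{0,1\}^n$. While $x^{t-1}=\theta^{t-1}$, let $\pt$ give the symbol $\theta_t$ conditional probability $2/3$ for odd $t$ and $3/8$ for even $t$. After the first disagreement, let it predict fair flips. Then $\pt/p\le5/3$ everywhere, so $S_n(\Theta)\le5/3$. Yet $\theta=X^n$ has likelihood ratio at least one, and the midpoint divergences between its conditional distributions and the true ones sum to order $n$.

\section{Necessary and sufficient conditions}\label{sec:converse}

We now turn to converses for iid data. As in \cite{wong1995}, the object of study is the event that a distant member of the model fits as well as the truth:
\[
\Ev_n(P,\epsilon):=\{\pt(X^n)\ge p(X^n)\text{ for some }\theta\text{ with }h(P,\Pt)\ge\epsilon\}.
\]
Off this event, the MLE over any submodel containing $P$ is within $\epsilon$ of $P$. On it, some submodel with $P$ adjoined has a likelihood maximizer at distance at least $\epsilon$. We let $P$ range over all distributions with a density, inside the model or not.

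\subsection{Consistency}

A supremum of products is at most the product of suprema, so $S_{m+n}(\Theta)\le S_m(\Theta)S_n(\Theta)$. If the envelope $\sup_\theta\pt$ is integrable, then the limit
\[
\kappa:=\lim_{n\to\infty}\frac{\log S_n(\Theta)}{n}
\]
exists and lies in $[0,\infty)$. The case $\kappa=0$ means that the model can be coded with vanishing pointwise regret per observation.

\begin{theorem}\label{thm:consistency}
Let the model have an integrable envelope.
\begin{enumerate}
\item[(a)] If $\kappa=0$, then for every $\epsilon>0$, $\sup_P P^n(\Ev_n(P,\epsilon))$ tends to zero exponentially fast.
\item[(b)] If $\kappa>0$, then there are a distribution $P$ and an $\epsilon>0$ such that, almost surely under $P$,
\[
\liminf_{n\to\infty}\frac1n\log\sup_{\theta:\,h(P,\Pt)\ge\epsilon}\frac{\pt(X^n)}{p(X^n)}>0.
\]
In particular, $\Ev_n(P,\epsilon)$ occurs for all large $n$.
\end{enumerate}
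\end{theorem}

Part (a) is immediate from Corollary~\ref{cor:lr}. Part (b) is proved in the Appendix, where the offending source is extracted from the NML distributions by de Finetti's theorem. No topology on $\Theta$ is involved in either part.

\subsection{Rates of convergence}

Let $\Theta(P,\epsilon):=\{\theta:h(P,\Pt)\le\epsilon\}$. Define the critical radius of local stochastic complexity and the radius of likelihood convergence by
\begin{align*}
\rho_n&:=\sup\Big\{\epsilon>0:\ \sup_P\log S_n(\Theta(P,\epsilon))\ge n\epsilon^2/64\Big\},\\
r_n&:=\inf\Big\{\epsilon>0:\ \sup_P P^n(\Ev_n(P,\epsilon))\le 1/4\Big\}.
\end{align*}
The supremum of the empty set is taken to be zero.

\begin{theorem}\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(a)] For every model, $r_n\le\max\{\rho_n,4/\sqrt n\}$. For every $P$ and every penalty $\pen\ge0$, the penalized MLE satisfies
\[
\E D_M(P,P_{\hth})\le2\res^{(n)}_{\Theta,\pen}(P)+\frac{\rho_n^2}{16}+\frac4n.
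\]
\item[(b)] Suppose $\mu$ is a probability measure that gives some event probability in $[\frac13,\frac23]$. Suppose $1/B\le\pt\le B$ for some $B\ge2$, and that $\theta\mapsto\pt(x)$ is continuous on a separable metric space $\Theta$ for each $x$. Then there are an integer $k$ and a constant $C$, depending only on $B$, such that for all $n$,
\[
\rho_{kn}\le C\max\{r_n,1/\sqrt n\}.
\]
If in addition the model is connected under $h$ and has diameter at least $1/B$, this remains true when the supremum defining $r_n$ is restricted to $P$ in the model.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a)]
Assume $\rho_n<\infty$, and fix $P$ and $\epsilon>\max\{\rho_n,4/\sqrt n\}$. For $j\ge0$, let
\[
T_j:=\{\theta:2^j\epsilon\le h(P,\Pt)<2^{j+1}\epsilon\},\qquad z_j:=4^jn\epsilon^2/16\ge j+1.
\]
By the definition of $\rho_n$, $S_n(T_j)\le e^{z_j}$. Corollary~\ref{cor:lr} gives
\[
P^n(\Ev_n(P,\epsilon))\le\sum_j e^{z_j-4z_j}\le\frac1{e^3-1}<\frac14.
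\]
The function $G$ in Corollary~\ref{cor:local} is nonnegative, and it is at least $2z_j$ on $T_j$. Therefore
\[
S_n(\Theta,G)\le S_n(\Theta(P,\epsilon))+\sum_je^{-z_j}\le2e^{n\epsilon^2/64}.
\]
Substitute this into Corollary~\ref{cor:local} and let $\epsilon$ decrease to $\max\{\rho_n,4/\sqrt n\}$.
\end{proof}

Part (b) is proved in the Appendix. Under its hypotheses, whenever $\rho_{kn}$ and $\rho_n$ have the same order, so do $r_n+n^{-1/2}$ and $\rho_n+n^{-1/2}$. For such models, no other complexity condition can yield a faster uniform rate for the event $\Ev_n$. We do not have a matching lower bound for general unbounded models.

\section{Adaptive Modeling}\label{sec:adaptive}

Let $\Theta$ be the disjoint union of models $\Theta^{(k)}$, $k\ge1$, each of any cardinality. Give $\Theta^{(k)}$ a penalty $\pen_k$, and choose finite numbers $C_k\ge\log S_n(\Theta^{(k)},\pen_k)$. Choose also codelengths $\ell(k)$ with $\sum_ke^{-\ell(k)}\le1$. Bounding the supremum over $k$ by a sum shows that $\pen_k(\theta)+C_k+\ell(k)$ is codelength-valid.

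\begin{corollary}\label{cor:select}
For $\lambda\in(1,2]$, the penalized MLE with penalty $\lambda[\pen_k(\theta)+C_k+\ell(k)]$ satisfies
\[
\E D_M(P,P_{\hth})\le\frac1{\lambda-1}\inf_{k}\inf_{\theta\in\Theta^{(k)}}\Big\{D(P\|\Pt)+\frac{\lambda[\pen_k(\theta)+C_k+\ell(k)]}{n}\Big\}.
\]
\end{corollary}

With $\pen_k=0$ and $C_k=\log S_n(\Theta^{(k)})$, this is Rissanen's NML model selection \cite{rissanen1996} with the complexity multiplied by $\lambda$. It thus obeys an oracle inequality for every list of iid models with finite complexities, parametric or not.

We finish with the class proposed in \cite{brinda2017}. Let $\theta$ index the mixture $\sum_{j=1}^k\pi_jN(m_j,\Sigma_j)$ on $\R^d$. The number of components, the weights, the means and the positive definite covariance matrices are all unrestricted. The likelihood is unbounded on this class, so some penalty is needed. Nonasymptotic penalties have been obtained by bracketing when the means and covariances are confined to compact sets \cite{maugis2011}. A coding calculation gives explicit constants with no such constraint.

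\begin{theorem}\label{thm:mixture}
Let $\hth$ be the penalized MLE over all finite Gaussian mixtures on $\R^d$, with
\[
\pen(\theta):=4d\sum_{j=1}^kD\big(N(0,I)\,\|\,N(m_j,\Sigma_j)\big)+k\Big[(d^2+4d+2)\log\Big(1+\frac nk\Big)+4\Big].
\]
Then for every $P$, $n$ and $d$,
\[
\tfrac12\E h^2(P,P_{\hth})\le\E D_M(P,P_{\hth})\le\res^{(n)}_{\Theta,\pen}(P).
\]
\end{theorem}

\begin{proof}
Let $\pen_k(\theta):=2d\sum_jD(N(0,I)\|N(m_j,\Sigma_j))$. By Lemmas~\ref{lem:mixture} and~\ref{lem:gaussian} and the concavity of the logarithm,
\[
\log S_n(\Theta^{(k)},\pen_k)\le\log\binom{n+k-1}{k-1}+\frac{kd(d+4)}2\log\Big(1+\frac n{2dk}\Big).
\]
The binomial coefficient is at most $[e(1+n/k)]^k$. So we may take $C_k=k[\frac12(d^2+4d+2)\log(1+n/k)+1]$ and $\ell(k)=k$ in Corollary~\ref{cor:select}, with $\lambda=2$.
\end{proof}

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

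\subsection{Bounding Shtarkov integrals}

The first three lemmas are coding calculations of familiar kinds, and we include proofs for completeness. Compare \cite{kakade2005} for the first, \cite{kontkanen2005} for the second and \cite{miyaguchi2017} for the third.

\begin{lemma}\label{lem:smooth}
For the family in Corollary~\ref{cor:smooth} and $G(\theta)=\|\theta-\theta^*\|^2/(2\tau^2)$, we have $S_n(\R^d,G)\le(1+n\beta\tau^2)^{d/2}$.
\end{lemma}

\begin{proof}
Let $g(\theta):=e^{-G(\theta)}\pt(x^n)$ and $b:=n\beta+\tau^{-2}$. Taylor's theorem gives $g(\theta+v)\ge g(\theta)\exp\{v'\nabla\log g(\theta)-b\|v\|^2/2\}$. Integrating over $v$ shows that $g(\theta)\le(b/2\pi)^{d/2}\int g$ for every $\theta$. The integral of $\int g$ over $x^n$ is $(2\pi\tau^2)^{d/2}$.
\end{proof}

\begin{lemma}\label{lem:mixture}
Let $\{f_\omega:\omega\in\Omega\}$ be a model with penalty $G$. Put $s_r:=S_r(\Omega,G)$ for $r\ge1$ and $s_0:=\sup e^{-G}$. The mixtures $\sum_{j=1}^k\pi_jf_{\omega_j}$, with penalty $\sum_jG(\omega_j)$, have Shtarkov integral at most
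\[
\binom{n+k-1}{k-1}\max_{n_1+\dots+n_k=n}\prod_js_{n_j}.
\]
\end{lemma}

\begin{proof}
Expand the likelihood as a sum over label sequences in $\{1,\dots,k\}^n$, and bound the supremum of the sum by the sum of the suprema. A label sequence with counts $n_1,\dots,n_k$ contributes $\prod_j(n_j/n)^{n_j}s_{n_j}$ to the integral. The number of such sequences times $\prod_j(n_j/n)^{n_j}$ is a multinomial probability, so it is at most one. There are $\binom{n+k-1}{k-1}$ count vectors.
\end{proof}

\begin{lemma}\label{lem:gaussian}
For the Gaussian family $N_\omega=N(m,\Sigma)$ on $\R^d$, with $G(\omega)=2d\,D(N(0,I)\|N_\omega)$,
\[
s_r\le\Big(1+\frac r{2d}\Big)^{d(d+4)/2}\qquad\text{for all }r\ge0.
\]
\end{lemma}

\begin{proof}
The measure $\Lambda(d\omega):=|\Sigma|^{-(d+2)/2}dm\,d\Sigma$ is invariant under invertible affine maps of $\R^d$. Hence
\[
Z(t):=\int e^{-tD(N_{\omega_0}\|N_\omega)}\Lambda(d\omega)
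\]
does not depend on $\omega_0$. Taking $N_{\omega_0}=N(0,I)$ and evaluating a Gaussian and a Wishart integral gives, for $t>d-1$,
\[
Z(t)=c_d\,t^{-d/2}(2e/t)^{td/2}\prod_{j=0}^{d-1}\Gamma\Big(\frac{t-j}2\Big),
\]
where $c_d$ depends only on $d$.

Let $N_{\hat\omega}$ have the mean and covariance of the distribution $(\sum_{i\le r}\delta_{x_i}+2d\,N(0,I))/(r+2d)$. As a function of $\omega$, $G(\omega)-\log f_\omega(x^r)$ is a constant plus $(r+2d)D(N_{\hat\omega}\|N_\omega)$. Consequently
\[
\sup_\omega e^{-G(\omega)}f_\omega(x^r)=\frac1{Z(r+2d)}\int e^{-G(\omega)}f_\omega(x^r)\Lambda(d\omega),
\]
and integration over $x^r$ gives $s_r=Z(2d)/Z(r+2d)$. The digamma function satisfies $\psi(z)\ge\log z-1/z$. So for $t\ge2d$,
\[
-(\log Z)'(t)=\frac d{2t}+\frac12\sum_{j=0}^{d-1}\Big[\log\frac t2-\psi\Big(\frac{t-j}2\Big)\Big]\le\frac d{2t}+\frac12\sum_{j=0}^{d-1}\frac{j+2}{t-j}\le\frac{d(d+4)}{2t}.
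\]
Integrate from $2d$ to $r+2d$.
\end{proof}

\subsection{Linear complexity forces inconsistency}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}(b)]
Let $B:=S_1(\Theta)$. Replace $\mu$ by the probability measure with density $\sup_\theta\pt/B$, and discard a null set. This changes neither the Shtarkov integrals nor the likelihood ratios. We may therefore assume that $\mu$ is a probability measure and that $\pt\le B$ everywhere.

For Borel $T\subseteq\Theta$, write $F^T_m(x^m):=\sup_{\theta\in T}\pt(x^m)$. The sequence $\log F^T_m$ is subadditive and is at most $m\log B$. Let $Q$ have a bounded density. By Kingman's subadditive ergodic theorem \cite{kallenberg2002} and the strong law of large numbers, almost surely under $Q$,
\begin{equation}\label{eq:limits}
\frac1m\log F^T_m(X^m)\to\gamma_T(Q),\qquad\frac1m\log q(X^m)\to J(Q):=\int q\log q\,d\mu,
\end{equation}
where $\gamma_T(Q):=\lim_m m^{-1}\E_Q\log F^T_m\in[-\infty,\log B]$. It suffices to find $P$ with a bounded density, $\epsilon>0$ and a set $T$ at distance at least $\epsilon$ from $P$ such that $\gamma_T(P)>J(P)$.

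\emph{Step 1: a source that the model overfits.} Fix $a\in(0,\kappa)$. We will find $Q$ with $q\le B$ and
\begin{equation}\label{eq:overfit}
\gamma_\Theta(Q)\ge J(Q)+a.
\end{equation}
Write $S_n=S_n(\Theta)$, $S_0=1$ and $F_m=F_m^\Theta$. Since $\log S_n-an\to\infty$, this sequence is at its running maximum for infinitely many $n$. For those $n$, we have $S_{n-m}\le e^{-am}S_n$ for all $m\le n$. The NML density $F_n/S_n$ is symmetric in its arguments, and its $m$-dimensional marginal is at most
\[
F_m\,S_{n-m}/S_n\le e^{-am}F_m\le B^m.
\]
By weak compactness in $L^2(\mu^m)$ and a diagonal argument, these marginals converge weakly along a subsequence, for every $m$. The limits $u_m$ are symmetric and consistent probability densities, and
\begin{equation}\label{eq:um}
u_m\le e^{-am}F_m\le B^m\qquad\text{almost everywhere.}
\end{equation}

Thus the $u_m$ are the marginals of an exchangeable sequence $Y_1,Y_2,\dots$. By de Finetti's theorem \cite{kallenberg2002}, this sequence is conditionally iid given a random distribution $Q$, which is a function of the sequence. For each Borel set $E$ and every $m$, \eqref{eq:um} gives $\E[Q(E)^m]\le(B\mu(E))^m$. Hence $Q(E)\le B\mu(E)$ almost surely. Applying this to a countable generating algebra shows that $Q$ almost surely has a density $q\le B$, which may be chosen jointly measurable.

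The conditional density of $Y_{j+1}$ given $Y^j$ is $q_j(x)=\E[q(x)\mid Y^j]$. It converges to $q(x)$ by the martingale convergence theorem. The chain rule and bounded convergence give
\[
\frac1m\E\log u_m(Y^m)=\frac1m\sum_{j=0}^{m-1}\E\int q_j\log q_j\,d\mu\to\E J(Q).
\]
We combine this with \eqref{eq:um} and with Fatou's lemma for functions bounded above:
\[
a+\E J(Q)\le\limsup_m\frac1m\E\log F_m(Y^m)\le\E\gamma_\Theta(Q).
\]
Some realization of $Q$ therefore satisfies \eqref{eq:overfit}. Fix it.

\emph{Step 2: moving the source away from the overfitting densities.} Let $T_\epsilon:=\{\theta:h(Q,\Pt)<\epsilon\}$. If $\gamma_{\Theta\setminus T_\epsilon}(Q)>J(Q)$ for some $\epsilon>0$, we are done with $P=Q$. Otherwise we use the identity $\gamma_\Theta=\max\{\gamma_{T_\epsilon},\gamma_{\Theta\setminus T_\epsilon}\}$, which follows from \eqref{eq:limits}. It shows that
\begin{equation}\label{eq:alleps}
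\gamma_{T_\epsilon}(Q)\ge J(Q)+a\qquad\text{for every }\epsilon>0.
\end{equation}

If $Q$ were a point mass at $x$, then $\pt(x)\le1/\mu(\{x\})=q(x)$ for all $\theta$, contradicting \eqref{eq:overfit}. So there is a set $E$ with $0<Q(E)<1$. For $0<\eta<Q(E)$, define a probability distribution $P\ne Q$ by
\[
Q=(1-\eta)P+\eta\,Q(\cdot\mid E).
\]
Its density converges uniformly to $q$ as $\eta\to0$, so $J(P)\to J(Q)$.

Generate a sample from $Q$ by drawing each point from one of these two components. Each point from the second component multiplies $F^T_m$ by at most $B$. By \eqref{eq:limits},
\[
\gamma_T(Q)\le(1-\eta)\gamma_T(P)+\eta\log B\qquad\text{for every }T.
\]
In view of \eqref{eq:alleps}, we can fix $\eta$ so small that, for every $\epsilon>0$,
\[
\gamma_{T_\epsilon}(P)\ge\frac{J(Q)+a-\eta\log B}{1-\eta}>J(P).
\]
Take $\epsilon=h(P,Q)/2$. Then every member of $T_\epsilon$ is at distance at least $\epsilon$ from $P$.
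\end{proof}

\subsection{Local complexity forces slow convergence}

If $e^{-b}\le q/p\le e^b$, then
\begin{equation}\label{eq:bounded}
D(P\|Q)\le4e^bh^2(P,Q)\qquad\text{and}\qquad\E_P\Big(\log\frac qp\Big)^2\le4e^bh^2(P,Q).
\end{equation}
The first inequality follows from $D(P\|Q)\le\int(\sqrt p-\sqrt q)^2(1+\sqrt{p/q})^2d\mu$. The second follows from $|\log z|\le2e^{b/2}|\sqrt z-1|$ for $z\ge e^{-b}$.

We also use Bousquet's form of Talagrand's inequality \cite[Thm.~12.5]{boucheron2013}. Let $X_1,\dots,X_n$ be iid, and let $V:=\sup_f\sum_if(X_i)$ over a countable class of centered functions with $|f|\le1$ and variances at most $\sigma^2$. Then, with $v:=n\sigma^2+2\E V$,
\begin{equation}\label{eq:bousquet}
\log\E e^{t(V-\E V)}\le v(e^t-1-t)\qquad\text{for all }t\ge0.
\end{equation}
Letting $t\to0$ shows that $\operatorname{Var}V\le v$. The idea of bounding a Shtarkov integral through concentration comes from \cite{opper1999,grunwaldmehta}.

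\begin{lemma}\label{lem:overfit}
For each $b>0$ there is a constant $C_b\ge1$ with the following property. Let $T$ be countable, with $e^{-b}\le\pt/p\le e^b$ and $h(P,\Pt)\le\epsilon$ for all $\theta\in T$. If $\log S_n(T)\ge C_b(n\epsilon^2+1)$, then
\[
P^n\{\pt(X^n)>p(X^n)\text{ for some }\theta\in T\}\ge1/2.
\]
\end{lemma}

\begin{proof}
Let $l_\theta:=\log(\pt/p)$, and put
\[
\Lambda:=\sup_{\theta\in T}\sum_il_\theta(X_i),\qquad Z:=\sup_{\theta\in T}\sum_i\big(l_\theta(X_i)-\E l_\theta(X_i)\big).
\]
Then $S_n(T)=\E e^\Lambda$ and $\E Z\ge0$. By \eqref{eq:bounded}, $Z-4e^bn\epsilon^2\le\Lambda\le Z$. Apply \eqref{eq:bousquet} to $V=Z/(2b)$ with $t=2b$, and bound the variances by \eqref{eq:bounded}. For a constant $c$ depending only on $b$, we obtain
\[
\log S_n(T)\le\log\E e^Z\le c(\E Z+n\epsilon^2),\qquad\operatorname{Var}Z\le c(\E Z+n\epsilon^2).
\]
The hypothesis gives $\E Z\ge(C_b/c-1)(n\epsilon^2+1)$. For $C_b$ large enough, it follows that $\E Z>8e^bn\epsilon^2$ and $\operatorname{Var}Z\le(\E Z)^2/8$. By Chebyshev's inequality, $Z\ge\E Z/2$ with probability at least $1/2$, and on this event $\Lambda>0$.
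\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Let $b:=\log(3B^3)$, $k:=\lceil2^{15}B^2\rceil$ and $N:=kn$. Choose $\delta>0$, depending only on $B$, such that
\[
2\delta\sqrt{128\log B}\le\frac1{6B}\qquad\text{and}\qquad9C_b\delta^2\le\frac1{512}.
\]
Let $\epsilon$ belong to the set whose supremum is $\rho_N$, and suppose $n\epsilon^2\ge512C_b$. It suffices to show that $r_n\ge\delta\epsilon$.

There is a ball $T=\Theta(P_0,\epsilon)$ with $\log S_N(T)\ge N\epsilon^2/128$. Since $S_N(T)\le B^N$, we have $\epsilon^2\le128\log B$, and so $2\delta\epsilon\le1/(6B)$.

\emph{Case 1: $T$ contains $M$ members at pairwise distances greater than $\delta\epsilon$, where $\log M\ge N\epsilon^2/256$.} Their pairwise distances are at most $2\epsilon$. By \eqref{eq:bounded}, their pairwise relative entropies are at most $16B^2\epsilon^2$. By Fano's inequality, the MLE among these $M$ members, based on $n$ observations, has average error probability at least
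\[
1-\frac{16B^2n\epsilon^2+\log2}{kn\epsilon^2/256}\ge\frac12.
\]
Hence one of them is a distribution $P$ with $P^n(\Ev_n(P,\delta\epsilon))\ge1/2$.

\emph{Case 2: there is no such collection.} A maximal separated collection then yields a cover of $T$ by fewer than $e^{N\epsilon^2/256}$ balls of radius $\delta\epsilon$, centered in the model. The Shtarkov integral of a union is at most the sum of the Shtarkov integrals. So one of these balls, $T'=\Theta(Q,\delta\epsilon)$, has $\log S_N(T')\ge N\epsilon^2/256$. Because $S_N(T')\le S_n(T')^k$,
\begin{equation}\label{eq:smallball}
\log S_n(T')\ge\frac{n\epsilon^2}{256}\ge C_b\big(n(3\delta\epsilon)^2+1\big).
\end{equation}

Next we choose $P$ with $h(P,Q)=2\delta\epsilon$. Take $E$ with $\mu(E)\in[\frac13,\frac23]$, so that $Q(E)$ and $Q(E^c)$ are at least $1/(3B)$. For $0\le t\le1/2$, the distribution $(1-t)Q+tQ(\cdot\mid E)$ has density between $1/(2B)$ and $3B^2$. At $t=1/2$, its Hellinger distance from $Q$ is at least its total variation distance, which is $Q(E^c)/2\ge1/(6B)$. By continuity, some $t$ gives the required $P$. If the model is connected and has diameter at least $1/B$, then some member is at distance at least $1/(3B)$ from $Q$, and connectedness lets us choose $P$ in the model instead.

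With either choice, every $\theta\in T'$ satisfies $\delta\epsilon\le h(P,\Pt)\le3\delta\epsilon$ and $e^{-b}\le\pt/p\le e^b$. By continuity in $\theta$, a countable dense subset of $T'$ has the same Shtarkov integral as $T'$. Lemma~\ref{lem:overfit} and \eqref{eq:smallball} give $P^n(\Ev_n(P,\delta\epsilon))\ge1/2$.

In both cases $r_n\ge\delta\epsilon$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{rissanen1978} J.~Rissanen, ``Modeling by shortest data description,'' \emph{Automatica}, vol.~14, pp.~465--471, 1978.

\bibitem{barron1991} A.~R. Barron and T.~M. Cover, ``Minimum complexity density estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, pp.~1034--1054, 1991.

\bibitem{li1999} J.~Q. Li, ``Estimation of mixture models,'' Ph.D. dissertation, Yale University, 1999.

\bibitem{zhang2006} T.~Zhang, ``From $\epsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation,'' \emph{Ann. Statist.}, vol.~34, pp.~2180--2210, 2006.

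\bibitem{barron2008} A.~R. Barron, C.~Huang, J.~Q. Li, and X.~Luo, ``The MDL principle, penalized likelihoods, and statistical risk,'' in \emph{Festschrift for Jorma Rissanen}, 2008.

\bibitem{shtarkov1987} Y.~M. Shtarkov, ``Universal sequential coding of single messages,'' \emph{Problems Inform. Transmission}, vol.~23, no.~3, 1987.

\bibitem{rissanen1996} J.~Rissanen, ``Fisher information and stochastic complexity,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp.~40--47, 1996.

\bibitem{chatterjee2014} S.~Chatterjee and A.~R. Barron, ``Information theoretic validity of penalized likelihood,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014, pp.~3027--3031.

\bibitem{grunwaldroos} P.~Gr\"unwald and T.~Roos, ``Minimum description length revisited,'' arXiv:1908.08484, 2019.

\bibitem{kawakita2016} M.~Kawakita and J.~Takeuchi, ``Minimum description length principle in supervised learning with application to lasso,'' arXiv:1607.02914, 2016.

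\bibitem{brinda2017} W.~D. Brinda and J.~M. Klusowski, ``Finite-sample risk bounds for maximum likelihood estimation with arbitrary penalties,'' arXiv:1712.10087, 2017.

\bibitem{grunwaldmehta} P.~D. Gr\"unwald and N.~A. Mehta, ``A tight excess risk bound via a unified PAC-Bayesian--Rademacher--Shtarkov--MDL complexity,'' arXiv:1710.07732, 2017.

\bibitem{takeuchi2024} J.~Takeuchi and A.~R. Barron, ``Asymptotically minimax regret by Bayes mixtures,'' arXiv:2406.17929, 2024.

\bibitem{wald1949} A.~Wald, ``Note on the consistency of the maximum likelihood estimate,'' \emph{Ann. Math. Statist.}, vol.~20, pp.~595--601, 1949.

\bibitem{perlman1972} M.~D. Perlman, ``On the strong consistency of approximate maximum likelihood estimators,'' in \emph{Proc. Sixth Berkeley Symp.}, vol.~1, 1972, pp.~263--281.

\bibitem{vapnik1998} V.~N. Vapnik, \emph{Statistical Learning Theory}. Wiley, 1998.

\bibitem{vandegeer1993} S.~van de Geer, ``Hellinger-consistency of certain nonparametric maximum likelihood estimators,'' \emph{Ann. Statist.}, vol.~21, pp.~14--44, 1993.

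\bibitem{birge1993} L.~Birg\'e and P.~Massart, ``Rates of convergence for minimum contrast estimators,'' \emph{Probab. Theory Related Fields}, vol.~97, pp.~113--150, 1993.

\bibitem{wong1995} W.~H. Wong and X.~Shen, ``Probability inequalities for likelihood ratios and convergence rates of sieve MLEs,'' \emph{Ann. Statist.}, vol.~23, pp.~339--362, 1995.

\bibitem{kaji2026} T.~Kaji, ``The Hellinger bounds on the Kullback--Leibler divergence and the Bernstein norm,'' arXiv:2601.17860, 2026.

\bibitem{bilodeau2023} B.~Bilodeau, D.~J. Foster, and D.~M. Roy, ``Minimax rates for conditional density estimation via empirical entropy,'' arXiv:2109.10461, 2021.

\bibitem{ledoux1991} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{mourtada2023} J.~Mourtada, ``Universal coding, intrinsic volumes, and metric complexity,'' arXiv:2303.07279, 2023.

\bibitem{bertsekas1978} D.~P. Bertsekas and S.~E. Shreve, \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

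\bibitem{maugis2011} C.~Maugis and B.~Michel, ``A non asymptotic penalized criterion for Gaussian mixture model selection,'' \emph{ESAIM Probab. Stat.}, vol.~15, pp.~41--68, 2011.

\bibitem{kakade2005} S.~M. Kakade and A.~Y. Ng, ``Online bounds for Bayesian algorithms,'' in \emph{Advances in Neural Information Processing Systems 17}, 2005.

\bibitem{kontkanen2005} P.~Kontkanen, P.~Myllym\"aki, W.~Buntine, J.~Rissanen, and H.~Tirri, ``An MDL framework for data clustering,'' in \emph{Advances in Minimum Description Length}. MIT Press, 2005.

\bibitem{miyaguchi2017} K.~Miyaguchi, ``Normalized maximum likelihood with luckiness for multivariate normal distributions,'' arXiv:1708.01861, 2017.

\bibitem{kallenberg2002} O.~Kallenberg, \emph{Foundations of Modern Probability}, 2nd~ed. Springer, 2002.

\bibitem{boucheron2013} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford University Press, 2013.

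\bibitem{opper1999} M.~Opper and D.~Haussler, ``Worst case prediction over sequences under log loss,'' in \emph{The Mathematics of Information Coding, Extraction and Distribution}. Springer, 1999.

\end{thebibliography}

\end{document}
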